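\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\subeq}{\subseteq}
\newcommand{\Cmax}{C^{\rm max}}
\newcommand{\Cmin}{C^{\rm min}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\conv}{conv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
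\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Stationary observers and positivity domains\\
in non-compactly causal symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morinelli, Neeb and \'Olafsson proved that the positivity domain of a modular
flow on a non-compactly causal symmetric space is connected and equals the
observer domain of a modular geodesic, if the group is simple and centerfree
and the invariant cone is maximal. We treat all non-compactly causal symmetric
spaces, reductive or not, all invariant cones and all one-parameter subgroups.
We determine the connected components of the positivity domain and show that
they are geodesically convex. The observer domain of every timelike orbit is
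a wedge that does not depend on the cone, which answers a question of these
authors. A component fills its wedge if and only if the Lie algebra is
reductive, the generator is an Euler element up to central terms and
rescaling of the simple factors, and the cone contains one explicit vector.
The main tool is a maximum principle for Jacobi fields with values in an
invariant cone.
\end{abstract}

\tableofcontents

\section{Introduction}

In Algebraic Quantum Field Theory, the Bisognano--Wichmann property singles
out regions of spacetime whose modular group acts by symmetries. Such a region
can be described as the set where the generator of the flow is timelike, or as
the set of events with which an observer following the flow can exchange
signals. In this paper we compare the two descriptions for arbitrary
one-parameter groups acting on non-compactly causal symmetric spaces.

We first fix the terminology.
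\begin{itemize}
\item Let $G$ be a connected Lie group with an involution $\tau$, let
$H\subeq G^\tau$ be an open subgroup and let $\g=\fh\oplus\fq$ be the
eigenspace decomposition. Let $C\subeq\fq$ be a pointed generating closed
convex $\Ad(H)$-invariant cone. The space $M=G/H$, with the cones
$C_{gH}=g.C$, is {\it non-compactly causal (ncc)} if $\ad a$ is
diagonalizable over $\R$ for every $a\in C^\circ$.
\item A piecewise smooth curve is {\it causal} ({\it timelike}) if its
velocities lie in these cones (in their interiors). We write $m\le m'$
($m\ll m'$) if such a curve runs from $m$ to $m'$. For reductive $G$, the
relation $\le$ is the usual order defined by the semigroup $\exp(C)H$.
A set is {\it order convex} if it contains all causal curves joining two
of its points.
\item The {\it positivity domain} of $x\in\g$ is the set on which the
associated vector field $X_x$ is timelike:
\[ W_M^+(x)=\{gH : \Ad(g)^{-1}x\in\fh+C^\circ\}.\]
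\item For $m\in W_M^+(x)$, we call $\beta(t)=\exp(tx).m$ a {\it stationary
observer}. Every timelike geodesic is one. Its {\it observer domain} is
\[ W(\beta)=\{m'\in M : \beta(s)\le m'\le\beta(t)
\text{ for some } s,t\in\R\}.\]
\end{itemize}
Throughout we make two normalizations.
\begin{itemize}
\item[(A1)] $\fh$ contains no non-zero ideal of $\g$. Equivalently,
$\fh$ acts faithfully on $\fq$.
\item[(A2)] $\exp$ is injective on the center $\fz$ of $\g$.
\end{itemize}
The first is achieved by factoring out the kernel of the action. The second
also appears in \cite{MNO24} and holds if $G$ is semisimple or simply
connected. It excludes examples such as the flat cylinder.

Our starting point is the main result of Morinelli, Neeb and \'Olafsson
\cite[Thms.~3.6, 5.7, 7.1]{MNO24}. Suppose that $\g$ is simple,
$G=\Inn(\g)$, $C$ is the maximal invariant cone, $H$ is its full stabilizer
in $G^\tau$, and $h\in C^\circ$ is an {\it Euler element}, i.e., $\ad h$
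defines a $3$-grading. Then $W_0:=W_M^+(h)$ is connected, has a polar
decomposition, and equals the observer domain $W(\gamma)$ of the geodesic
$\gamma(t)=\exp(th)H$. The positivity domain may shrink for smaller cones
\cite[Ex.~6.8]{MNO23}. In \cite[Rem.~5.9]{MNO24} it is asked how $W(\gamma)$
depends on the cone, and it is suggested that it may do so non-trivially.
Modular flows with fixed points on reductive spaces had been treated in
\cite{NO23}. See \cite{Ne25,Ne26} for later work on positivity domains of
Euler elements.

Every ncc symmetric space has a canonical equivariant fibration
$q\colon M\to M_0$ onto a product $M_0$ of spaces of the kind just described
(Section~\ref{sec:2}). We also write $W_0$ for the product of their domains,
and call the connected components of the sets $q^{-1}(g.W_0)$ {\it wedges}.
For every ncc symmetric space $M$ and every $x\in\g$ with
$W_M^+(x)\neq\emptyset$, we prove the following.
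\begin{itemize}
\item All wedges and all components of $W_M^+(x)$ are geodesically convex.
Any two of their points are joined by a unique geodesic segment inside the
set, and the set is contractible (Theorems~\ref{thm:convex}
and~\ref{thm:wedgeconvex}).
\item The element $x$ determines a translate $g.W_0$, and the components of
$W_M^+(x)$ are its intersections with the wedges over $g.W_0$. There is
exactly one for each component of the fiber of $q$. In particular,
$W_M^+(x)$ is connected if and only if $q$ has connected fibers
(Theorem~\ref{thm:components}).
\item The observer domain of a stationary observer is the wedge over
$g.W_0$ in which the observer moves (Theorem~\ref{thm:observer}). It does
not depend on the cone (Corollary~\ref{cor:indep}).
\item A component of $W_M^+(x)$ equals its wedge if and only if it is order
convex. This happens if and only if $\g$ is reductive and, after a
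translation,
\[ x=z+\sum\nolimits_j\lambda_jh_j\in C^\circ
\quad\text{and}\quad z+\sum\nolimits_j\lambda_jh_j^\flat\in C \]
(Theorem~\ref{thm:rigid}). Here $z$ is central, the $h_j$ are the Euler
elements of the simple factors, and the $h_j^\flat$ are explicit vectors
that vanish precisely in the tube type case.
\end{itemize}
Thus the identity $W_M^+(h)=W(\gamma)$ of \cite{MNO24} holds for a cone $C$
exactly when $\sum_jh_j^\flat\in C$ (Corollary~\ref{cor:final}). The last
item also shows that causality alone singles out Euler elements. It is a
geometric counterpart of the result of Morinelli and Neeb \cite{MN24}, who
derive Euler elements from the Bisognano--Wichmann property.

We use the results of \cite{MNO24} for $M_0$, as listed in
Section~\ref{sec:2}. The main new ingredient is Theorem~\ref{thm:max}: along
a geodesic segment without conjugate points, a Jacobi field that is causal at
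both ends is causal throughout. Several of our methods have predecessors.
The barrier argument is the usual one for invariant sets of elliptic systems
\cite{We75}, and local results on cone-valued Jacobi fields appear, in other
geometries, in \cite{BEOR25,Qi26}. The proof of Theorem~\ref{thm:convex}
follows the pattern of the Cartan--Hadamard Theorem (cf.~\cite{Ne02}). The
fixed point argument in Proposition~\ref{prop:adapted} is modeled on
\cite[Thm.~6.1]{MNO24}, and contraction by $\exp(th)$ is familiar from the
order compactification \cite[Ch.~6]{HO97}. Non-reductive ncc Lie algebras
were analyzed by Kr\"otz and Neeb \cite{KN96}. We prove the few structural
facts we need, without claiming novelty for them.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $p_\fq\colon\g\to\fq$ is the projection along $\fh$, and
$\Exp(y)=\exp(y)H$ for $y\in\fq$.
\item $H_e$ is the identity component of $H$, $G^h$ is the centralizer of
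$h$, and $\kappa$ is the Killing form.
\item $\fn$ is the largest nilpotent ideal of $\g$, $N=\exp\fn$ and
$Z=\exp\fz$. By (A1), $\fz\subeq\fq$.
\item References to \cite{MNO24} use the numbering of the arXiv version.
\end{itemize}

\section{Wedges in general ncc symmetric spaces}\label{sec:2}

In this section we construct the fibration $q$ and define wedges. We
repeatedly use that $C$ is pointed, in the form that $a+\Z v\subeq C$ implies
$v=0$. In particular,
\begin{equation}\label{eq:noshift}
a\in C,\quad z\in\fz,\quad a+z\in\Ad(H_e)a\qquad\Longrightarrow\qquad z=0,
\end{equation}
because $\Ad(g)a=a+z$ gives $\Ad(g^n)a=a+nz$ for all $n\in\Z$.

\subsection{The nilradical}

\begin{lem}\label{lem:nil}
For $a\in C^\circ$, the following assertions hold:
\begin{itemize}
\item[\rm(a)] $\fn\cap\ker(\ad a)=\fz$.
\item[\rm(b)] $[\fn,\fn]\subeq\fz=\fz(\fn)$.
\item[\rm(c)] $C\cap\fn\subeq\fz$.
\item[\rm(d)] $a+(\fn\cap\fq)\subeq\Ad(H_e)a+\fz$.
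\end{itemize}
\end{lem}

\begin{proof}
(a) The left side is $\tau$-invariant and contains $\fz$. Let
$v\in\fn\cap\fq$ commute with $a$. For small $\eps>0$, the nilpotent operator
$\eps\ad v$ is the difference of the commuting diagonalizable operators
$\ad(a+\eps v)$ and $\ad a$. Hence $v\in\fz$. Let $u\in\fn\cap\fh$ commute with
$a$. The unipotent group $e^{\R\ad u}$ preserves the compact $0$-neighborhood
$(C-a)\cap(a-C)$ in $\fq$, so it acts trivially on $\fq$. By (A1), $u=0$.

(b) Let $\fb$ be a $\tau$-invariant abelian ideal of $\g$. For
$u\in\fb\cap\fh$ we have $e^{t\ad u}a=a+t[u,a]\in C$ for all $t$. Hence
$[u,a]=0$, and $u=0$ by (a). Thus $\fb\subeq\fq$ and
$[\fb,a]\subeq\fb\cap\fh=\{0\}$, so $\fb\subeq\fz$ by (a). In particular
$\fz(\fn)=\fz$. If $\fn$ had nilpotency class $k\ge3$, the term $\fn^{k-1}$ of
its lower central series would be abelian, hence central. This contradicts
$\fn^k\neq\{0\}$.

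(c) Let $v\in C\cap\fn$. For $u\in\fn\cap\fh$ we have
$e^{t\ad u}v=v+t[u,v]\in C$, so $[u,v]=0$. Moreover,
$[\fn\cap\fq,v]\subeq\fz\cap\fh=\{0\}$. Therefore $v\in\fz(\fn)=\fz$.

(d) By (a), $\fn\cap\fq=\fz\oplus[\fn\cap\fh,a]$. By (b),
$e^{\ad u}a\in a+[u,a]+\fz$ for $u\in\fn\cap\fh$.
\end{proof}

\subsection{The fibration over the strictly ncc part}

The quotient $\bar\g=\g/\fn$ is reductive. We write $\bar\g=\g_r\oplus\fs$.
Here $\g_r$ is the sum of the center and of those minimal $\tau$-invariant
semisimple ideals on which $\tau$ is trivial or a Cartan involution, and $\fs$
is the sum of the remaining ones. We write $\fq_r$, $\fq_s$ for the
$(-1)$-eigenspaces of $\tau$ and $p_s\colon\g\to\fs$ for the projection.

\begin{lem}
In each minimal $\tau$-invariant ideal $\fs'=\fh'\oplus\fq'$ of $\fs$, the
image $V$ of $C^\circ$ has pointed closure. Hence $\fs'$ is an irreducible ncc
symmetric Lie algebra.
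\end{lem}

\begin{proof}
The cone $V\subeq\fq'$ is open, convex and invariant, and $\ad a$ is
diagonalizable for $a\in V$. Let $E$ be the largest subspace of $\overline V$.
It is an $\fh'$-submodule with $V+E=V$. For $a\in V$ and $v\in E$ we have
$\kappa(a+tv,a+tv)\ge0$ for all $t$. So $\kappa(v,v)\ge0$, and equality forces
$\kappa(V,v)=\{0\}$, i.e., $v=0$. Therefore $\fq'=E\oplus E^\perp$. Invariance
of $\kappa$ gives $[E,E^\perp]=\{0\}$, so $E+[E,E]$ is a $\tau$-invariant
ideal. If $E\ne\{0\}$, then $E=\fq'$, so $\kappa$ is positive definite on
$\fq'$ and $\fh'$ acts faithfully on it by skew operators. Then $\tau$ is a
Cartan involution of $\fs'$, which is excluded.
\end{proof}

By \cite[Lemma~2.3, Thm.~2.5, App.~A]{MNO24}, these ideals $\fs^{(j)}$ are
simple. Moreover, there are a Cartan involution $\theta$ of $\fs$ and an Euler
element $h=\sum_jh_j\in\fq_s$, $h_j\in\fs^{(j)}$, with
\[ \theta(h)=-h,\qquad \tau=\tau_h\theta,\qquad
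p_s(C^\circ)\subeq(\Cmax)^\circ. \]
Here $\tau_h=e^{\pi i\ad h}$, and $\Cmax\subeq\fq_s$ is the product of the
maximal invariant cones containing the $h_j$. Let $\fs=\fk\oplus\fp$ be the
Cartan decomposition, and let $\fh_\fk,\fh_\fp,\fq_\fk,\fq_\fp\subeq\fs$ be the
joint eigenspaces of $\tau$ and $\theta$. The eigenspaces of $\ad h$ are
denoted $\fs_{-1},\fs_0,\fs_1$, so that $\fs_0=\fh_\fk\oplus\fq_\fp$. We fix a
maximal abelian subspace $\fa\subeq\fp$ containing $h$. Then
$\fa\subeq\fq_\fp$. We put
\[ G_0=\Inn(\fs),\quad K=G_0^\theta,\quad H_0=K^h\exp(\fh_\fp),\quad
M_0=G_0/H_0,\quad P^\pm=\exp(\fs_{\pm1})G_0^h. \]
The space $M_0$ carries the cone $\Cmax$ and has base point $o$. It is a point
if $\fs=\{0\}$. The following facts are known for simple $\fs$ and pass to
products.
\begin{itemize}
\item[(F1)] The cone $\Cmax$ is pointed and $\tau_h$-invariant, and it is the
$\kappa$-dual of the minimal cone $\Cmin$. Each of its interior points is
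conjugate under $(H_0)_e$ to an element of $\fa$. An element $a\in\fq_\fp$ is
an interior point if and only if $\ad a$ is positive definite on $\fs_1$
(\cite[Ch.~4]{HO97}, \cite[\S3.5]{MNO23}).
\item[(F2)] Identify $\fs_1$ with the dense open cell
$\cB=\exp(\fs_1)P^-$ of $G_0/P^-$. Then $D=H_0.0=(H_0)_e.0$ is the open unit
ball of a norm on $\fs_1$. We have $g.o\le g'.o$ if and only if
$g.D\subeq g'.D$ (\cite[\S4.1, Prop.~4.8]{MNO24}).
\item[(F3)] Let $\Omega$ be the set of $y\in\fq_\fk$ for which $\ad y$ has
spectral radius less than $\pi/2$. The domain $W_0=W^+_{M_0}(h)$ is
contractible, order convex and $\tau$-invariant, and
\[ W_0=P^+.o\cap P^-.o=(G_0^h)_e\exp(D).o=(G_0^h)_e.\Exp(\Omega)\]
(\cite[Thms.~3.6, 5.7, 7.1, Rem.~5.5]{MNO24}). The first equality restates
\cite[Lemma~5.2(c)]{MNO24}: the condition $0\in g.D$ means $g\in P^-H_0$, and
$g.D$ is bounded in $\cB$ if and only if $g\in P^+H_0$
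\cite[Thm.~4.5]{MNO24}.
\end{itemize}

We also write $p_s$ for the homomorphism $G\to G_0$. The group $p_s(H)$
commutes with $\tau$ and preserves the projections of $C$ to the simple ideals.
Hence $p_s(H)\subeq H_0$ by \cite[Prop.~2.6]{MNO24}. We obtain an equivariant
fiber bundle
\[ q\colon M\to M_0,\qquad gH\mapsto p_s(g).o, \]
which maps causal curves to causal curves and timelike curves to timelike
curves.

\begin{defn}
For $h'=\Ad(g)h$ in the orbit $\cO_h=\Ad(G_0)h$, put $W_0(h')=g.W_0$. The
connected components of $q^{-1}(W_0(h'))$ are the {\it wedges over}
$W_0(h')$.
\end{defn}

By (F3), wedges are order convex. Since $W_0$ is contractible, the wedges over
$W_0(h')$ correspond bijectively to the components of the fiber of $q$ over any
point of $W_0(h')$.

\begin{lem}\label{lem:deck}
Every connected component of $p_s^{-1}(H_0)$ contains an element $k$ such that
$p_s(k)\in K^h$, the operator $\Ad(k)$ commutes with $\tau$, and
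$\Ad(k)C=C$.
\end{lem}

\begin{proof}
Using a $\tau$-invariant Levi complement, we regard $\fs$ as a
$\tau$-invariant subalgebra of $\g$. Let $L\subeq G$ be the corresponding
integral subgroup. We have $G=(\ker p_s)_eL$ and $H_0=(H_0)_eZ_K(\fa)$. So each
component contains some $k\in L$ with $p_s(k)\in Z_K(\fa)\subeq K^h$.

Consider the centralizer of $\fa$ in the maximal compact subgroup of the linear
semisimple group $\Ad_\g(L)$. Its Lie algebra lies in $\fh_\fk$. By
\cite[Thm.~7.53]{Kn02}, each of its components contains an element
$e^{i\ad v}$, $v\in\fa$, whose square is the identity. We may therefore assume
that $\Ad(k)$ has this form. Then $\tau\Ad(k)\tau=\Ad(k)^{-1}=\Ad(k)$, so
$\Ad(k)$ preserves $\fq$ and normalizes $\Ad(H_e)$.

It remains to show that $\Ad(k)a\in C^\circ$ for $a\in C^\circ$. By (F1) we may
assume that $p_s(a)\in\fa$. Then $\Ad(k)a\in a+(\fn\cap\fq)$, so
Lemma~\ref{lem:nil}(d) gives $z\in\fz$ with $\Ad(k)a\in\Ad(H_e)a+z$. Applying
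$\Ad(k)$ once more yields $a\in\Ad(H_e)a+2z$. By \eqref{eq:noshift}, $z=0$.
\end{proof}

It follows that $G$ permutes the wedges transitively. More precisely, any
wedge $W$ over $W_0(h')$ can be moved to {\it standard position}, by which we
mean that $h'=h$ and $eH\in W$.

The universal covering of $M$ maps wedges onto wedges. If $G$ is simply
connected and $H$ is connected, then $M$ is a bundle whose fibers are the
$N$-orbits and whose base is
\begin{equation}\label{eq:bar}
\bar M=G/NH=M_r\times M_s.
\end{equation}
Here $M_r=\Exp(\fq_r)$ is a Riemannian symmetric space of non-positive
curvature and $M_s$ is the universal covering of $M_0$. The wedges in $M$ are
the preimages of the sets $M_r\times W_s$, where $W_s$ is a wedge in $M_s$.
Each $W_s$ is mapped diffeomorphically onto a translate of $W_0$. Hence the
last two descriptions in (F3) remain valid for $W_s$ in standard position.

\section{A maximum principle for Jacobi fields}\label{sec:3}

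In this section we show that the curvature of $M$ has a definite sign with
respect to $C$, and we derive the maximum principle. For $y\in\fq$, put
$A_y=(\ad y)^2|_\fq$.

\begin{lem}\label{lem:Q}
For $a_0\in C^\circ$, the orbit $O=\Ad(H_e)a_0$ is closed, and $Q=\conv(O)+C$
is a closed convex $\Ad(H_e)$-invariant subset of $C^\circ$.
\end{lem}

\begin{proof}
Let $a\in\overline O$. The minimal polynomial of $\ad a_0$ annihilates $\ad a$,
so $\ad a$ is diagonalizable and $\fq=\fq^a\oplus[\fh,a]$, where
$\fq^a=\fq\cap\ker(\ad a)$. Hence the map $H_e\times\fq^a\to\fq$,
$(g,v)\mapsto\Ad(g)(a+v)$, is a submersion at $(e,0)$. So there are
$v_n\in\fq^a$ with $v_n\to0$ and $a+v_n\in O$.

The operators $\ad(a+v_n)$ and $\ad a$ commute, are diagonalizable, and have
their eigenvalues in a fixed finite set. Therefore $v_n\in\fz$ for large $n$.
By \eqref{eq:noshift} these $v_n$ all coincide, so they vanish and $a\in O$.

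By Carath\'eodory's Theorem, the points of $Q$ have the form
$\sum_{i=0}^{\dim\fq}\lambda_ia_i+c$ with $a_i\in O$, $c\in C$,
$\lambda_i\geq0$ and $\sum\lambda_i=1$. Along a convergent sequence of such
points every summand is bounded, because $C$ is pointed. We pass to a
subsequence along which the summands and the $\lambda_i$ converge. If
$\lambda_i\to\lambda>0$, then $\lambda_ia_i$ tends to a point of $\lambda O$.
Otherwise it tends to a point of $C$. So the limit lies in $Q$.
\end{proof}

\begin{prop}\label{prop:pos}
For $y\in\fq$ and $s\ge0$, we have $e^{-sA_y}C\subeq C$.
\end{prop}

\begin{proof}
Let $a_0\in C^\circ$ and let $Q$ be as in Lemma~\ref{lem:Q}. We claim:
\begin{equation}\label{eq:claim}
\text{if $\omega\in\fq^*$ attains its minimum on $Q$ at $a$, then }
\omega(A_ya)\le0.
\end{equation}
Extend $\omega$ by $0$ on $\fh$. For $u\in\fh$, the function
$t\mapsto\omega(e^{t\ad u}a)$ is minimal at $0$. Hence $\omega([u,a])=0$ and
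$\omega([u,[u,a]])\ge0$. As $[\fq,a]\subeq\fh$, it follows that
$\omega\circ\ad a=0$. Since $a\in C^\circ$, every $v\in\g$ is a sum
$\sum v_\lambda$ of eigenvectors of $\ad a$, and we obtain
\[ \omega([v,[v,a]])=-2\sum_{\lambda>0}\lambda\,
\omega([v_{-\lambda},v_\lambda]).\]
We have $y_{-\lambda}=-\tau(y_\lambda)$. Comparing $y$ with
$u=\sum_{\lambda>0}(y_\lambda+\tau y_\lambda)\in\fh$ gives
$\omega(A_ya)=-\omega([u,[u,a]])\le0$. This proves \eqref{eq:claim}.

Fix a scalar product on $\fq$. Let $a_s=e^{-sA_y}a_0$, and let $b_s$ be the
point of $Q$ nearest to $a_s$. The functional $\langle b_s-a_s,\cdot\rangle$
attains its minimum on $Q$ at $b_s$. By \eqref{eq:claim}, the $C^1$-function
$d(s)=|a_s-b_s|^2$ satisfies
\[ d'(s)=-2\langle a_s-b_s,A_y(a_s-b_s)\rangle
+2\langle b_s-a_s,A_yb_s\rangle\le2\|A_y\|\,d(s).\]
Since $d(0)=0$, we get $a_s\in Q\subeq C$ for all $s\ge0$.
\end{proof}

We record two consequences. Differentiation at $s=0$ gives
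\begin{equation}\label{eq:cross}
a\in C,\quad\omega(C)\subeq[0,\infty),\quad\omega(a)=0
\qquad\Longrightarrow\qquad\omega(A_ya)\le0.
\end{equation}
Next, let $\sigma(y)$ be the smallest real part of an eigenvalue of $A_y$. The
Perron--Frobenius Theorem for one-parameter semigroups preserving a pointed
generating closed convex cone \cite{SV70} shows that
\begin{equation}\label{eq:PF}
\text{$\sigma(y)$ is an eigenvalue of $A_y$ with an eigenvector in $C$.}
\end{equation}

We use $\exp(ty)$ to identify the tangent space at $\Exp(ty)$ with $\fq$. Then
the cone field along this geodesic is the constant cone $C$, and the Jacobi
fields are the solutions of $J''=A_yJ$. The vector field $X_x$ restricts to the
Jacobi field
\[ J^y_x(t)=p_\fq(e^{-t\ad y}x).\]
The Jacobi field with $J(0)=0$ and $J'(0)=v$ is
$\frac{\sinh(t\ad y)}{\ad y}v$. Its value at $t=1$ is $d\Exp_y(v)$.

\begin{defn}
We call $y\in\fq$ {\it short} if $\sigma(y)>-\pi^2$. By \eqref{eq:PF}, this
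means that the segment $\Exp([0,1]y)$ contains no point conjugate to $eH$.
\end{defn}

The operator $(\ad y)^2$ has the same non-zero eigenvalues on $\fh$ and on
$\fq$. So, for short $y$, the operator $\ad y$ has no non-zero eigenvalue in
$\pi i\Z$. Hence $\Exp$ is regular at $y$ and $\exp$ is regular at $2y$.
Moreover,
\begin{equation}\label{eq:noloop}
y\text{ short},\quad\exp(2y)=e\qquad\Longrightarrow\qquad y=0.
\end{equation}
Indeed, $\ad y$ is then semisimple with spectrum in $\pi i\Z$. So $y\in\fz$,
and (A2) applies.

\begin{thm}[Maximum Principle]\label{thm:max}
Let $y\in\fq$ and consider Jacobi fields along $\Exp(ty)$, $0\le t\le1$.
\begin{itemize}
\item[\rm(a)] If $y$ is short and $J(0),J(1)\in C$, then $J([0,1])\subeq C$.
The same holds with $C^\circ$ in place of $C$.
\item[\rm(b)] If some Jacobi field takes all its values in $C^\circ$, then $y$
is short.
\end{itemize}
\end{thm}

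\begin{proof}
A {\it barrier} is a smooth curve $Y\colon[0,1]\to C^\circ$ for which
$A_yY-Y''$ takes values in $C^\circ$. Suppose that a barrier exists, that
$0<T\le1$, and that $J(0),J(T)\in C$. We claim that $J([0,T])\subeq C$.

Let $\lambda\ge0$ be minimal such that $V=J+\lambda Y$ maps $[0,T]$ into $C$,
and assume $\lambda>0$. Then $V(t_0)\in\partial C$ for some $t_0$. We have
$0<t_0<T$, because $V(0),V(T)\in C^\circ$. Choose $\omega\ne0$, non-negative on
$C$, with $\omega(V(t_0))=0$. Then $\omega\circ V$ is minimal at $t_0$, and
\eqref{eq:cross} leads to the contradiction
\[ 0\le\omega(V''(t_0))
=\omega(A_yV(t_0))-\lambda\,\omega\big(A_yY(t_0)-Y''(t_0)\big)<0.\]
This proves the claim. Now fix $a\in C^\circ$.

(a) Choose $0<\mu<\pi$ with $\sigma(y)>-\mu^2$. By Proposition~\ref{prop:pos},
\[ b=(A_y+\mu^2)^{-1}a=\int_0^\infty e^{-s\mu^2}e^{-sA_y}a\,ds\in C^\circ.\]
Therefore $Y(t)=\cos(\mu(t-\frac12))\,b$ is a barrier, and the first assertion
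follows. If $J(0),J(1)\in C^\circ$, the first assertion applies to all Jacobi
fields near $J$. Since evaluation at $t$ is an open map, $J(t)\in C^\circ$.

(b) Let $X$ be the given field and let $R$ solve $R''=A_yR-a$. For small
$\eps>0$, the curve $X+\eps R$ is a barrier. Suppose that $\sigma(y)=-\mu^2$
with $\mu\ge\pi$, and let $v$ be a corresponding eigenvector. The Jacobi fields
$\pm\sin(\mu t)v$ vanish at $0$ and at $T=\pi/\mu$. The claim gives
$\pm v\in C$, which is impossible.
\end{proof}

\section{Geodesic convexity}\label{sec:4}

In this section we apply the Maximum Principle first to positivity domains and
then to wedges.

\begin{defn}
An open set $V\subeq M$ is {\it geodesically convex} if, for every $m\in V$,
the exponential map $\Exp_m$ sends the star-shaped open set
$\{v\in T_m(M):\Exp_m([0,1]v)\subeq V\}$ diffeomorphically onto $V$.
\end{defn}

Such a set is contractible, and any two of its points are joined by a unique
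geodesic segment inside it.

\begin{thm}[Convexity Theorem for positivity domains]\label{thm:convex}
For every $x\in\g$, each connected component $V$ of $W_M^+(x)$ is geodesically
convex. The geodesic segments in $V$ have no conjugate points.
\end{thm}

\begin{proof}
After a translation, the given point of $V$ is $eH$. Let
$U=\{y\in\fq:\Exp([0,1]y)\subeq V\}$. Theorem~\ref{thm:max}(b), applied to
$J_x^y$, shows that $U$ consists of short elements. So $\Exp\colon U\to V$ is a
local diffeomorphism.

We show that smooth paths lift. Let $(m_s)_{0\le s\le1}$ be a smooth path in
$V$, and let $(y_s)_{0\le s<s_*}$ be a lift to $U$, where $s_*\le1$. We have to
show that $y_s$ converges in $U$ as $s\to s_*$.

\smallskip\noindent{\bf Step 1:} {\it $y_s$ converges in $\fq$.}
By compactness there is $L>0$ with $LX_x(m_s)\pm\dot m_s\in C_{m_s}$ for all
$s$. The Jacobi field
\[ I_s(t)=\frac{\sinh(t\ad y_s)}{\ad y_s}\,\dot y_s \]
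vanishes at $0$ and represents $\dot m_s$ at $1$. By
Theorem~\ref{thm:max}(a),
\begin{equation}\label{eq:dom}
LJ_x^{y_s}(t)\pm I_s(t)\in C\quad\text{for}\quad0\le t\le1.
\end{equation}
Choose a norm on $\g$ with $\|\ad y\|\le|y|$ for all $y$, and put
$t=(1+|y_s|)^{-1}$. Then $\|t\ad y_s\|\le1$. So $|J_x^{y_s}(t)|$ is bounded
independently of $s$, and
\[ |I_s(t)|\ge(2-\sinh1)\,t|\dot y_s|\ge\tfrac12t|\dot y_s|.\]
As $C$ is pointed, $b\pm v\in C$ implies $|v|\le c|b|$ for a fixed constant
$c$. Hence \eqref{eq:dom} yields $|\dot y_s|\le c'(1+|y_s|)$, with $c'$
independent of $s$. By Gronwall's Lemma, $y_s$ and $\dot y_s$ are bounded. So
$y_s$ has a limit $y_*$.

\smallskip\noindent{\bf Step 2:} {\it $y_*\in U$.}
There is an open neighborhood $B$ of $x$ in $\g$ such that $W_M^+(x')$ contains
$eH$ and the whole path $(m_s)$ for all $x'\in B$. By
Theorem~\ref{thm:max}(a), $J_{x'}^{y_s}(t)\in C$ for $x'\in B$ and
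$0\le t\le1$. In the limit, $J_{x'}^{y_*}(t)\in C$. The linear map
$x'\mapsto J_{x'}^{y_*}(t)$ is surjective, hence open. Therefore
$J_x^{y_*}(t)\in C^\circ$ for $0\le t\le1$, i.e., $y_*\in U$.

\smallskip
A local diffeomorphism onto a connected manifold that lifts all smooth paths is
a covering. So $\Exp\colon U\to V$ is a covering. If $y\in U$ and
$\Exp(y)=eH$, then $\exp(2y)=\exp(y)\tau(\exp y)^{-1}=e$, and $y=0$ by
\eqref{eq:noloop}. The covering therefore has one sheet.
\end{proof}

\begin{thm}[Convexity Theorem for wedges]\label{thm:wedgeconvex}
Every wedge $W\subeq M$ is geodesically convex. The geodesic segments in $W$
have no conjugate points.
\end{thm}

\begin{proof}
Again we may assume that the given point of $W$ is $eH$. Theorem~\ref{thm:convex},
applied to $M_0$, provides a star-shaped open set $U_0\subeq\fq_s$ of short
elements that $\Exp$ maps diffeomorphically onto $q(W)$. We have
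$\Exp([0,1]y)\subeq W$ if and only if $y$ lies in
$U=\{y\in\fq:p_s(y)\in U_0\}$.

{\it The elements of $U$ are short.} Suppose that $y\in U$ and
$\sigma(y)\le-\pi^2$. Let $v\in C$ be an eigenvector as in \eqref{eq:PF}. The
operator induced by $A_y$ has non-negative spectrum on $\fq_r$, and it has no
eigenvalue $\le-\pi^2$ on $\fq_s$. Hence $v\in C\cap\fn$. By
Lemma~\ref{lem:nil}(c), $v$ is central, so $A_yv=0$. This is a contradiction.

{\it $\Exp$ is injective on $U$.} If $\Exp(y)=\Exp(y')$, then
$p_s(y)=p_s(y')$ and $\exp(2y)=\exp(2y')$. Thus $\exp(2e^{t\ad y'}y)$ does not
depend on $t$. Since $\exp$ is regular at $2y$, we get $[y,y']=0$. Now
$y-y'\in U$ is short and $\exp(2(y-y'))=e$. So $y=y'$ by \eqref{eq:noloop}.

{\it $\Exp(U)=W$.} It suffices to show this for the universal covering. By the
description of wedges after \eqref{eq:bar}, $W=N.\Exp(U)$. Let $y\in U$ and
$v\in\fn\cap\fq$, so that $y+v\in U$. Since $\fn/\fz$ is an abelian ideal of
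$\g/\fz$, we have
\[ \exp(y+v)\in Z\exp(y)\exp\Big(\frac{1-e^{-\ad y}}{\ad y}v\Big).\]
For the same reason, $\exp(w)H\in Z.\Exp(p_\fq(w))$ for $w\in\fn$. Hence
\[ \Exp(y+v)\in Z\exp(y).\Exp\Big(\frac{\sinh(\ad y)}{\ad y}v\Big).\]
The operator $\frac{\sinh(\ad y)}{\ad y}$ is invertible on $\fn\cap\fq$, and
$\Exp(y+v+z)=\exp(z).\Exp(y+v)$ for $z\in\fz$. Therefore
\[ \Exp(y+\fn\cap\fq)=\exp(y)Z.\Exp(\fn\cap\fq)=\exp(y)N.eH=N.\Exp(y).
\qedhere\]
\end{proof}

\section{The connected components of a positivity domain}\label{sec:5}

In this section we attach an Euler element of $\fs$ to every $x$ that is
timelike somewhere, and we use it to locate the components of $W_M^+(x)$.

We call $h'\in\cO_h$ {\it adapted} to $x\in\fs$ if $[h',x]=0$ and all
eigenvalues of $\ad x$ on $\ker(\ad h'-1)$ have positive real part.

\begin{prop}\label{prop:adapted}
Let $x\in\fs$ with $W_{M_0}^+(x)\ne\emptyset$. Then exactly one $h'\in\cO_h$ is
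adapted to $x$, and $W_{M_0}^+(x)\subeq W_0(h')$.
\end{prop}

\begin{proof}
Suppose that $\Ad(g)h$ is adapted to $x$. As $t\to\infty$, the flow $\exp(-tx)$
contracts the dense open set $g.\cB$ to the point $gP^-$. So this point depends
only on $x$. The same holds for $gP^+\in G_0/P^+$, using $\exp(tx)$. Since
$P^+\cap P^-=G_0^h$, uniqueness follows. Next we show:
\begin{equation}\label{eq:exist}
\text{if $g.o\in W_{M_0}^+(x)$, there is an adapted $\Ad(g')h$ with }
g'P^-\in g.D.
\end{equation}
We may assume that $g=e$, i.e., $x\in\cT:=\fs^\tau+(\Cmax)^\circ$. By (F2),
$\exp(-tx')$ preserves the compact convex set $\overline D$ for all $x'\in\cT$
and $t\ge0$. By Brouwer's Theorem and compactness, the flow of $x$ has a fixed
point $w\in\overline D$.

Suppose that $w\in\partial D$. Choose $0\neq\nu\in\fs_1^*$ with
$\nu\le\nu(w)$ on $D$, and a small $v\in\fs_1$ with $\nu(v)<0$ and $x+v\in\cT$.
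The curve $\exp(-t(x+v)).w$ has initial velocity $-v$, so it leaves
$\overline D$. This contradiction shows that $w\in D$.

After conjugating by $(H_0)_e$, we have $w=0$. This means that $x=x_0+x_{-1}$
with $x_j\in\fs_j$. By (F1), $x_0=\frac12(x+\tau_hx)\in\cT$. On $\fs_1$, the
$\fh_\fk$-component of $x_0$ acts by a skew operator and its
$\fq_\fp$-component by a positive definite one. So $h$ is adapted to $x_0$. In
particular $\ad x_0$ is invertible on $\fs_{-1}\cong\fs_1^*$. Hence
$x=e^{\ad v}x_0$ for some $v\in\fs_{-1}$, and $g'=\exp v$ satisfies
\eqref{eq:exist}.

For the last assertion we may assume that $h'=h$. Let $g.o\in W_{M_0}^+(x)$. By
\eqref{eq:exist} and uniqueness, $0\in g.D$, i.e., $g\in P^-H_0$. As $-\tau$
preserves $\cT$, we also have $\tau(g).o\in W_{M_0}^+(-\tau x)$. Moreover, $h$
is adapted to $-\tau x$. Thus $\tau(g)\in P^-H_0$, i.e., $g\in P^+H_0$. By
(F3), $g.o\in W_0$.
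\end{proof}

For $x\in\g$ we have $q(W_M^+(x))\subeq W_{M_0}^+(p_s(x))$. If
$W_M^+(x)\ne\emptyset$, we write $h_x$ for the Euler element adapted to
$p_s(x)$.

\begin{thm}[Components of positivity domains]\label{thm:components}
Suppose that $W_M^+(x)\ne\emptyset$. Then $W_M^+(x)\subeq q^{-1}(W_0(h_x))$,
and $W_M^+(x)$ meets every wedge over $W_0(h_x)$ in exactly one of its
connected components. In particular, $\pi_0(W_M^+(x))\cong\pi_0(q^{-1}(o))$.
\end{thm}

\begin{proof}
The inclusion follows from Proposition~\ref{prop:adapted}. Let $W$ be a wedge
over $W_0(h_x)$. By Theorem~\ref{thm:wedgeconvex}, two points of
$W\cap W_M^+(x)$ are joined in $W$ by a geodesic segment without conjugate
points. By Theorem~\ref{thm:max}(a), this segment lies in $W_M^+(x)$. So
$W\cap W_M^+(x)$ is connected.

To see that it is non-empty, let $gH\in W_M^+(x)$. For $k$ as in
Lemma~\ref{lem:deck}, $\Ad(k)$ preserves $\fh+C^\circ$, so $gkH\in W_M^+(x)$.
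These points meet every component of the fiber of $q$ through $gH$, hence every
wedge over $W_0(h_x)$.
\end{proof}

\section{Observer domains of stationary observers}\label{sec:6}

In this section we identify observer domains with wedges. We first treat the
directions of the nilradical and then the reductive quotient.

\begin{lem}\label{lem:boost}
If $m,m'$ lie in the same component of $W_M^+(x)$, then $m\ll\exp(Tx).m'$ for
all large $T$.
\end{lem}

\begin{proof}
Join $m$ to $m'$ by a smooth path $c\colon[0,1]\to W_M^+(x)$. The curve
$\exp(sTx).c(s)$ has velocity $\exp(sTx).\big(TX_x(c(s))+\dot c(s)\big)$. This
is timelike for large $T$.
\end{proof}

\begin{lem}\label{lem:N}
Let $m\in W_M^+(x)$ and $\beta(t)=\exp(tx).m$. For every $m'\in N.m$ there are
$s,t\in\R$ with $\beta(s)\ll m'\ll\beta(t)$.
\end{lem}

\begin{proof}
Consider the abelian group $\Gamma=\exp(\R x+\fz)$. For $m'\in M$, let $F(m')$
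be the set of all $m''$ with $g.m'\ll m''$ for some $g\in\Gamma$. Let
$z\in\fz$. By Lemma~\ref{lem:boost}, $F$ is constant on each component of
$W_M^+(x+z)$, and $m'\in F(m')$ for $m'\in W_M^+(x+z)$.

Write $m=gH$. For $n\in N$, Lemma~\ref{lem:nil}(d) gives
\[ p_\fq(\Ad(gn)^{-1}x)\in p_\fq(\Ad(g)^{-1}x)+(\fn\cap\fq)
\subeq C^\circ+\fz.\]
So the open sets $W_M^+(x+z)$, $z\in\fz$, cover the connected set $N.m$.
Therefore $m'\in F(m')=F(m)$ for all $m'\in N.m$. This means that
$\exp(z).\beta(s')\ll m'$ for some $z\in\fz$ and $s'\in\R$.

The set $Z.\beta(s')$ is connected and contained in $W_M^+(x)$. By
Lemma~\ref{lem:boost}, $\beta(s)\ll\exp(z).\beta(s')$ for some $s$. This proves
the first relation. The second follows by replacing $(C,x)$ with $(-C,-x)$.
\end{proof}

\begin{thm}[Observer Domain Theorem]\label{thm:observer}
Let $x\in\g$, $m\in W_M^+(x)$ and $\beta(t)=\exp(tx).m$. Then $W(\beta)$ is the
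wedge $W$ over $W_0(h_x)$ that contains $m$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:components}, $\beta(\R)\subeq W$. As $W$ is order convex,
$W(\beta)\subeq W$.

For the converse we may pass to the universal covering and put $W$ in standard
position. We first work in the space $\bar M$ of \eqref{eq:bar}. Its base point
is denoted $\bar o$, and the image of $W$ is $\bar W=M_r\times W_s$. We define
$\ll$ on $\bar M$ by the open convex cone $\bar C^\circ$, the image of
$C^\circ$. Its closure need not be pointed. The image $\bar x$ of $x$ lies in
$\g^0=\g_r\oplus\fs_0$. Put $\fq^0=\fq_r\oplus\fq_\fp$ and
$\fh^0=(\g^0)^\tau$.

\smallskip\noindent{\bf Step 1:} {\it $\bar C^\circ$ contains an element $b$
that is central in $\g^0$.}
By (F1), $\bar C^\circ$ meets $\fq^0$. The group generated by $e^{\ad\fh^0}$
acts on $\fq^0$ with compact closure. Averaging gives
$b\in\bar C^\circ\cap\fq^0$ with $[\fh^0,b]=\{0\}$. Then
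$[b,\fq^0]\subeq\fh^0\cap[\bar\g,\bar\g]$ is $\kappa$-orthogonal to $\fh^0$, so
it vanishes. By (F1), $\pm\ad b$ is positive definite on $\fs_{\pm1}$.

\smallskip\noindent{\bf Step 2:} {\it If $m_1,m_2\in\bar W$, then
$m_1\ll\exp(Tb).m_2$ for all large $T$.}
By (F3) and the $\tau$-invariance of $W_s$, we have
$\bar W\subeq\exp(\fs_{\pm1}).\Exp(\fq^0)$ for both signs. Write
$m_2=n.\Exp(v)$ with $n\in\exp(\fs_{-1})$ and $v\in\fq^0$. Then
\[ \exp(Tb).m_2=n_T.\Exp(Tb+v),\qquad n_T=\exp(Tb)\,n\exp(-Tb)\to e.\]
The relation $\ll$ is open, and $(T-1)b+v\in\bar C^\circ$ for large $T$. Hence,
for large $T$,
\[ n_T^{-1}.\bar o\ll\Exp(b)\ll\exp(b).\Exp((T-1)b+v)=\Exp(Tb+v).\]
So $\bar o\ll\exp(Tb).m_2$. In the same way, using $\fs_1$, we get
$\exp(-Tb).m_1\ll\bar o$. Together these give $m_1\ll\exp(2Tb).m_2$.

\smallskip\noindent{\bf Step 3:} Let $m'\in W$, and let $\bar m,\bar m'$ be the
images of $m,m'$ in $\bar W$. For small $\eps>0$, the element
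$x'=\bar x-\eps b$ is timelike at $\bar m$, hence along its orbit through
$\bar m$. It commutes with $b$. For large $T$, Step~2 gives
\[ \bar m\ll\exp(Tx').\bar m\ll\exp(Tx')\exp(T\eps b).\bar m'
=\exp(T\bar x).\bar m'.\]
Likewise $\exp(-T\bar x).\bar m'\ll\bar m$. Thus
\[ \exp(-T\bar x).\bar m\ll\bar m'\ll\exp(T\bar x).\bar m.\]
The map $C^\circ\to\bar C^\circ$ is surjective. So timelike curves in $\bar M$
lift to timelike curves in $M$ with a prescribed endpoint. We obtain
$m_\pm\in N.\beta(\pm T)$ with $m_-\ll m'\ll m_+$. By Lemma~\ref{lem:N},
$\beta(s)\ll m_-$ and $m_+\ll\beta(t)$ for suitable $s,t$. Hence
$m'\in W(\beta)$.
\end{proof}

\begin{cor}\label{cor:indep}
The wedges are precisely the observer domains of timelike geodesics. The
observer domain of a stationary observer is the same for all ncc cones $C$ for
which it is timelike.
\end{cor}

\begin{proof}
The geodesic $g.\Exp(ta)$ is an orbit of $\Ad(g)a$, so its observer domain is a
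wedge. By (F1), there is $a\in C^\circ$ with $p_s(a)\in\fa$, and then $h_a=h$.
So the wedge in standard position arises in this way, and hence so do all
wedges.

Two cones for which the same curve is timelike have a common interior point. In
each simple ideal of $\fs$ there are only two maximal cones, and they are
opposite to each other \cite[Lemma~2.3]{MNO24}. So both cones lead to the same
$\Cmax$, and hence to the same $q$, $W_0$ and $h_x$.
\end{proof}

\section{Order convex positivity domains}\label{sec:7}

In this section we decide when a component of a positivity domain fills its
wedge. We begin with the flows generated by Euler elements.

Let $\ft\subeq\fq_\fk$ be maximal abelian. We apply \cite[Prop.~2.8]{MNO24} to
each $\fs^{(j)}$. This gives commuting subalgebras isomorphic to $\fsl_2(\R)$,
indexed by $i\in\bigcup_jI_j$, with bases $a_i\in\fq_\fp$, $z_i\in\ft$,
$u_i\in\fh_\fp$ satisfying
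\[ [z_i,a_i]=u_i,\qquad[u_i,a_i]=z_i,\qquad[u_i,z_i]=a_i.\]
The $z_i$ form a basis of $\ft$, and
\[ \Omega\cap\ft=\Big\{\sum t_iz_i:|t_i|<\frac\pi2\Big\},\qquad
h_j=h_j^\flat+\sum_{i\in I_j}a_i,\]
where $h_j^\flat$ commutes with all these subalgebras. The element $h_j^\flat$
vanishes if and only if the Cartan dual of $\fs^{(j)}$ is of tube type.

If $\g$ is reductive, then $\fn=\fz$ and we may write
$\g=\fz\oplus\g_r\oplus\fs$. By (A1), $\tau$ is a Cartan involution of $\g_r$,
and $\fq_r$ generates $\g_r$. For $x=z+\sum_j\lambda_jh_j$ with $z\in\fz$, we
put $x^\flat=z+\sum_j\lambda_jh_j^\flat$.

\begin{prop}[Polar decomposition for arbitrary cones]\label{prop:polar}
Let $\g$ be reductive, $x=z+\sum_j\lambda_jh_j\in C^\circ$, and let $W$ be the
wedge in standard position. Then
\[ W\cap W_M^+(x)=G^h_e.\Exp(\Omega_{C,x}),\quad\text{where}\quad
\Omega_{C,x}=\{y\in\Omega:\cosh(\ad y)x\in C^\circ\}.\]
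The set $\Omega_{C,x}$ is convex. We have $W\subeq W_M^+(x)$ if and only if
$x^\flat\in C$.
\end{prop}

\begin{proof}
By (F3) and \eqref{eq:bar}, $W=G^h_e.\Exp(\Omega)$. The group $G^h_e$ fixes
$x$, and $p_\fq(e^{-\ad y}x)=\cosh(\ad y)x$. This gives the first assertion.

Put $\mu_i=\lambda_j$ for $i\in I_j$. These numbers are positive by (F1).
Letting $t\to\pm\infty$ in
\[ e^{t\ad u_i}x=x+\mu_i\big((\cosh t-1)a_i+\sinh(t)z_i\big)\in C \]
shows that $a_i\pm z_i\in C$. Hence $a_i\in C$. For $y=\sum t_iz_i$ we have
\begin{equation}\label{eq:cos}
\cosh(\ad y)x=x^\flat+\sum\nolimits_i\mu_i\cos(t_i)a_i.
\end{equation}
Since $\cos$ is concave on $(-\frac\pi2,\frac\pi2)$ and $a_i\in C$, the set
$\Omega_{C,x}\cap\ft$ is convex.

The set $\Omega_{C,x}$ is invariant under the group generated by
$e^{\ad\fh_\fk}$, and every orbit of this group in $\fq_\fk$ meets $\ft$. By
Kostant's Convexity Theorem \cite{Ko73}, the orthogonal projection of an orbit
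to $\ft$ is the convex hull of its intersection with $\ft$. So $\Omega_{C,x}$
projects into $\Omega_{C,x}\cap\ft$. A convex combination of points of
$\Omega_{C,x}$ can be conjugated into $\ft$, where it equals the same
combination of the projections. Hence $\Omega_{C,x}$ is convex.

Finally, $W\subeq W_M^+(x)$ means that \eqref{eq:cos} lies in $C^\circ$
whenever all $|t_i|<\pi/2$. Letting $t_i\to\pi/2$ shows that this implies
$x^\flat\in C$. Conversely, if $x^\flat\in C$ and
$0<\eps\le\min_i\cos(t_i)$, then \eqref{eq:cos} equals
\[ \eps x+(1-\eps)x^\flat+\sum\nolimits_i\mu_i(\cos(t_i)-\eps)a_i\in C^\circ.
\qedhere\]
\end{proof}

\begin{thm}[Rigidity Theorem]\label{thm:rigid}
Let $x\in\g$, let $V$ be a connected component of $W_M^+(x)$, and let $W$ be
the wedge over $W_0(h_x)$ containing $V$. Translate $W$ to standard position
and conjugate $x$ accordingly. Then the following are equivalent:
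\begin{itemize}
\item[\rm(a)] $V$ is order convex.
\item[\rm(b)] $V=W$.
\item[\rm(c)] $\g$ is reductive, $x=z+\sum_j\lambda_jh_j\in C^\circ$ with
$z\in\fz$ and $\lambda_j>0$, and $x^\flat\in C$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{thm:observer} shows that (a) and (b) are equivalent.
Proposition~\ref{prop:polar} shows that (c) implies (b). Assume (b). Then
$a=p_\fq(x)\in C^\circ$. By Proposition~\ref{prop:polar}, it suffices to show
that $\g$ is reductive and $x\in\fz+\sum_j\R h_j$.

\smallskip\noindent{\bf Step 1:} {\it $\g$ is reductive.}
Otherwise $\fn\ne\fz$. By Lemma~\ref{lem:nil}(a), $\fn$ contains an eigenvector
$w$ of $\ad a$ with eigenvalue $\lambda\ne0$. Put $u=w+\tau w$ and
$v=w-\tau w$, and note that $v\ne0$. Since $N.eH\subeq W=V$,
Lemma~\ref{lem:nil}(b) gives, for all $t\in\R$,
\begin{align*}
p_\fq(e^{t\ad v}x)&=a+t[v,x-a]+\tfrac{t^2}2\lambda[u,v]\in C,\\
e^{t\ad u}a&=a-t\lambda v-\tfrac{t^2}2\lambda[u,v]\in C.
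\end{align*}
Hence $\pm[u,v]\in C$, so $[u,v]=0$. The second line now gives
$a+\R v\subeq C$, a contradiction.

Write $x=z+x_r+x_s$ according to $\g=\fz\oplus\g_r\oplus\fs$. Then
$x_s\in\fs_0$, because $h_x=h$.

\smallskip\noindent{\bf Step 2:} {\it $x_r=0$.}
For $y\in\fq_r$ we have $\Exp(\R y)\subeq W=V$. So $p_\fq(e^{t\ad y}x)\in C$
for all $t$. The operator $\ad y$ is diagonalizable, and $p_\fq$ is injective
on each of its eigenspaces for a non-zero eigenvalue. If $[y,x_r]\ne0$, the
curve $p_\fq(e^{t\ad y}x_r)$ is therefore unbounded. Then $C$ contains a
non-zero vector of $\fq_r$. The average of its orbit under the compact group
generated by $e^{\ad(\fh\cap\g_r)}$ is $0$, which is impossible in a pointed
cone. So $x_r$ commutes with $\fq_r$, and $x_r=0$.

\smallskip\noindent{\bf Step 3:} {\it $x_s\in\sum_j\R h_j$.}
We have $W_0=q(W)\subeq W_{M_0}^+(x_s)$. As $M_0$ is a product, we may assume
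that $\fs$ is simple. Let $g\in(G_0^h)_e$ and $x'=\Ad(g)^{-1}x_s$. By (F2) and
(F3), $e^{-t\ad x'}$ maps $D-v$ into itself for all $v\in D$ and $t\ge0$.

Like every convex body, $\overline D$ has a boundary point $w$ with a unique
supporting hyperplane. Let $0\ne\nu\in\fs_1^*$ satisfy $\nu\le\nu(w)$ on $D$.
Differentiating $\nu(e^{-t\ad x'}(w-v))\le\nu(w-v)$ at $t=0$ gives
\[ \nu([x',v])\le\nu([x',w])\quad\text{for all}\quad v\in D.\]
By the choice of $w$, the functional $\nu\circ\ad x'$ is a multiple of $\nu$.

So the functionals $\nu\circ\Ad(g)^{-1}$, $g\in(G_0^h)_e$, are eigenvectors of
the transpose of $\ad x_s|_{\fs_1}$. They form a connected set, hence belong to
a single eigenvalue $\lambda$. They span $\fs_1^*$, because $\fs_1$ is an
irreducible $\fs_0$-module. Thus $x_s-\lambda h$ annihilates $\fs_1$ and its
dual $\fs_{-1}$. These spaces generate $\fs$, so $x_s=\lambda h$.
\end{proof}

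We now return to the setting of \cite{MNO24}, with an arbitrary cone.

\begin{cor}\label{cor:final}
Let $\g=\fs$, $G=G_0$ and $H=H_0$. Let $C$ be any pointed generating closed
convex invariant cone with $h\in C^\circ$, and put $\gamma(t)=\Exp(th)$ and
$h^\flat=\sum_jh_j^\flat$.
\begin{itemize}
\item[\rm(a)] $W(\gamma)=W_0$.
\item[\rm(b)] $W_M^+(h)=G^h_e.\Exp(\Omega_{C,h})$ is connected and geodesically
convex.
\item[\rm(c)] $W_M^+(h)=W(\gamma)$ if and only if $h^\flat\in C$.
\item[\rm(d)] Equality holds for all $C$ if and only if it holds for $\Cmin$,
if and only if $h^\flat=0$.
\end{itemize}
\end{cor}

\begin{proof}
Assertions (a)--(c) follow from Theorems~\ref{thm:convex},
\ref{thm:components}, \ref{thm:observer} and Proposition~\ref{prop:polar}. For
(d) it remains to show that $h^\flat\in\Cmin$ implies $h^\flat=0$. Put
$a=\sum_ia_i$. We have $\kappa(h^\flat,a)=0$, and $\Cmin$ is dual to $\Cmax$.
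So it suffices to show that $a\in(\Cmax)^\circ$.

By the proof of Proposition~\ref{prop:polar}, $a_i\in\Cmax$. So each $\ad a_i$
is positive semidefinite on $\fs_1$. Let $v\in\fs_1$ commute with $a$. Then $v$
commutes with each $a_i$. It also commutes with $u_i-z_i\in\fs_1$, because
$\fs_1$ is abelian. Hence $v$ commutes with each of the subalgebras
$\fsl_2(\R)$, and so does $v+\theta v\in\fq_\fk$. As $\ft$ is maximal abelian,
$v+\theta v$ lies in $\ft$. It is then central in the sum of these subalgebras,
so it vanishes, and $v=0$. By (F1), $a\in(\Cmax)^\circ$.
\end{proof}

For simple $\g$, the domain $W_0$ is also the KMS wedge domain
\cite[Thm.~8.2]{MNO24}, whose definition involves no cone. By (a), the observer
domain therefore equals the KMS wedge domain for every cone, even when the
positivity domain is smaller.

\begin{ex}
Consider de Sitter space $\{\xi\in\R^{1,d}:\xi_0^2-\xi_1^2-\dots-\xi_d^2=-1\}$
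with $d\ge3$. Let $h$ generate the boosts in the $(\xi_0,\xi_1)$-plane and $r$
the rotations in the $(\xi_2,\xi_3)$-plane. Then
\[ W_M^+(h+\mu r)
=\Big\{\xi\in M:\xi_1>\sqrt{\xi_0^2+\mu^2(\xi_2^2+\xi_3^2)}\Big\}.\]
This domain is geodesically convex for every $\mu\in\R$, and every orbit in it
has the observer domain $\{\xi\in M:\xi_1>|\xi_0|\}$. It is order convex only
for $\mu=0$.
\end{ex}

\end{document}
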